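# Use of two-body correlated displacements with van der Waals interaction to derive the hydrodynamic spectrum of a large number of trapped bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the collective frequencies of a trapped Bose gas from the $N$-body Schrödinger equation in the Thomas–Fermi regime. We assume $Na_s/a_{ho}\to\infty$ and $n(0)a_s^3\to0$, with no relation between the two rates. The interaction has a repulsive core and may have a weak attractive van der Waals tail. We prove that the hydrodynamic frequencies are asymptotic upper bounds for the exact excitation energies. For all but a vanishing fraction of trap frequencies, the monopole strength concentrates at $\sqrt5\,\omega_{ho}$, and every multiple of this frequency appears in the limiting spectrum. After a generic deformation of the trap of vanishing relative size, the same holds for any finite set of hydrodynamic modes and all sums of their frequencies. None of these limits depends on the shape of the interaction.

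## 1 Introduction

Collective oscillations were among the first properties measured in gaseous Bose–Einstein condensates [1]. They are usually described by the Gross–Pitaevskii (GP) equation, in which the interaction enters only through the scattering length $a_s$ [2]. In the Thomas–Fermi (TF) regime $Na_s/a_{ho}\gg1$, Stringari [3] obtained from it the hydrodynamic (HD) frequencies

$$\Omega_{n\ell}=(2n^2+2n\ell+3n+\ell)^{1/2} \tag{1}$$

in units of the trap frequency. This derivation presupposes the mean-field and shape-independent approximations.

Lekala *et al.* [4] tested both approximations numerically, using a van der Waals interaction and up to $10^7$ atoms. Their ground-state energies are almost independent of $C_6$, and their lowest breathing frequency approaches $\sqrt5$. Their higher breathing frequencies lie well above (1). Other hyperspherical calculations show the same deviation [5,6].

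The ground state is well understood mathematically. For repulsive interactions, the TF energy and density hold throughout the dilute regime [7,8]. The leading energy of the uniform gas is also known for some potentials with a shallow attractive part [9,10]. Recent work treats condensation in the thermodynamic limit [11] and macroscopic Euler flow [12].

Excited levels are harder, since they lie an energy of order one above a ground-state energy of order $N(Na_s)^{2/5}$. In a trap, the low spectrum has been derived for repulsive potentials with $Na_s$ fixed [13,14]. In a periodic unit box, scattering lengths $N^{\kappa-1}$ have been reached for $\kappa<1/8$, and upper bounds for $\kappa<2/13$ [15,16]. A fixed gas parameter corresponds to $\kappa=2/3$. A recent account is given in [17]. We know of no derivation of (1) from the many-body Hamiltonian that covers the dilute TF regime.

In the present work we give such a derivation. It covers the analogue of every $0<\kappa<2/3$, and the gas parameter may tend to zero arbitrarily slowly. Theorem 3 shows that (1) bounds the exact levels of every isotropic harmonic trap from above. Theorem 4 and its corollary show that, outside a vanishing fraction of trap parameters, the HD modes and their overtones occur in the exact spectrum. We do not prove that these are the only low levels.

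The method does not use condensation. It starts from Feynman's trial states [18] and the sum-rule approach [3,19,20], which gives frequencies only when a single mode is assumed to dominate. We prove this dominance in two steps.

1. The cubic sum rule depends on the shape of the potential, through the high-frequency tail of the response [21]. We replace it by the energy of a displacement that lets each colliding pair relax. This gives a sharp lower bound on the density fluctuations.
2. The static susceptibility, averaged over a trap parameter, is fixed by the ground-state density. This gives the matching upper bound.

Configuration-dependent displacements [22], cutoffs for a third particle [23], averaging over a coupling constant [24] and the Gaussian property of eigenfunctions of diffusions [25] are ideas borrowed from other problems.

Section 2 introduces the model and two local estimates. Section 3 treats the ground state. Section 4 proves that its stiffness is shape independent. Section 5 derives the collective excitations, and Sec. 6 summarizes the results and their limitations.

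## 2 Formalism

### 2.1 The Hamiltonian and the interaction

In oscillator units, the Hamiltonian on symmetric wave functions is

$$H=\sum_i\left(-\tfrac12\Delta_i+\tfrac12|x_i|^2\right)+\sum_{i<j}b^{-2}v(x_{ij}/b),\qquad x_{ij}=x_i-x_j .$$

The fixed potential $v$ is radial and smooth for $r>0$. Put $\tau=(1+r)^{-6}$ and $w=v_++\tau$. We assume

$$v\ge v_0>0\ \ (r\le1),\qquad v\le C\tau\ \ (r\ge1),\qquad v\ge-\gamma\tau,\qquad r|v'|+r^2|v''|\le Cw, \tag{2}$$

with $\gamma\le\gamma_0(v_0)$ specified below. The Lennard-Jones potentials $r^{-p}-C_6r^{-6}$, with $p>6$ and sufficiently small $C_6\ge0$, are included. By (2), $w$ changes by at most a bounded factor when $r$ is doubled. All wave functions below are real.

Let $U$ be a cube of side $s\ge\frac12$ containing the origin, or a ball of radius $s\ge1$ about it. The mean $\bar\varphi$ of a function on $U$ satisfies $\bar\varphi^2\le C\int_{U\cap\{r<1\}}\varphi^2+C\|\varphi-\bar\varphi\|_6^2$. The Sobolev–Poincaré inequality therefore gives

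$$\int_U\varphi^2\le Cs^3\int_U\left(|\nabla\varphi|^2+v_+\varphi^2\right). \tag{3}$$

Summing over dyadic radii, we obtain $\int\tau\varphi^2\le C_0\int(|\nabla\varphi|^2+v_+\varphi^2)$ on every ball about the origin. We enlarge $C_0(v_0)$ so that it also serves in (8), and set $\gamma_0=1/(2C_0)$.

Let $q(\varphi)=\int(|\nabla\varphi|^2+v\varphi^2)$. This form is equivalent to $\int(|\nabla\varphi|^2+w\varphi^2)$. Let $\mathcal D$ be the Hilbert space of $\varphi\in L^6$ with $q(\varphi)<\infty$, in which $C_c^\infty(\mathbb R^3\setminus0)$ is dense. The zero-energy solution $\eta$ minimizes $q$ among functions tending to 1 at infinity. It is radial, smooth and positive for $r>0$, and

$$q(\eta+k)=\sigma+q(k)\quad(k\in\mathcal D),\qquad \sigma=q(\eta)>0,\qquad 4\pi a_s=\sigma b. \tag{4}$$

The quantity $4\pi r^2\eta\eta'=\int_{|x|<r}(|\nabla\eta|^2+v\eta^2)$ is nonnegative and bounded. Hence $\eta\le1$, $\eta'=O(r^{-2})$ and $1-\eta=O(r^{-1})$ at infinity.

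### 2.2 The limit $N\to\infty$

We measure lengths in units of $R=(4\pi Na_s)^{1/5}$ and set

$$\alpha=b/R,\qquad \Lambda=R^4=\sigma N\alpha,\qquad v^\alpha(x)=\alpha^{-2}v(x/\alpha),$$

with $\tau^\alpha$ and $w^\alpha$ defined in the same way. All limits are taken along an arbitrary sequence with

$$\Lambda\to\infty,\qquad N\alpha^3\to0. \tag{5}$$

These conditions are equivalent to $Na_s\to\infty$ and $n(0)a_s^3\to0$.

The TF density is $\rho_0=(\mu_0-\frac12|x|^2)_+$, with $\int\rho_0=1$. Its support is a ball $D$. The HD modes are the nonconstant polynomials $f=P_n(r^2)r^\ell Y_{\ell m}$ that solve [3]

$$-\operatorname{div}(\rho_0\nabla f)=\Omega_{n\ell}^2f\quad\text{in }D. \tag{6}$$

Fix finitely many real modes $f_1,\dots,f_d$ with frequencies $\Omega_k$. They have zero mean on $D$, and we normalize them by $\frac12\int_Df_kf_l=\delta_{kl}$. The first is always the monopole: $f_1$ is affine in $r^2$, and $\Omega_1=\sqrt5$. Modes of degree above two are multiplied by a smooth radial cutoff equal to 1 near $D$.

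For small $t\in\mathbb R^d$ we consider

$$K=\sum_i\left(-\tfrac12\Delta_i+\Lambda V_t(x_i)\right)+\sum_{i<j}v^\alpha(x_{ij}),\qquad V_t=\tfrac12|x|^2+\sum_kt_kf_k. \tag{7}$$

At $t=0$ we have $K=\sqrt\Lambda\,H$. If only modes of degree at most two are used, the trap is harmonic for every small $t$.

Let $E$ and $\psi$ be the ground-state energy and the normalized ground state. The energy $E$ is simple. The function $\psi$ decays rapidly and is smooth and positive away from coinciding particles. Brackets $\langle\cdot\rangle$ denote averages with respect to $\psi^2$. The excitation energies in oscillator units are the eigenvalues of

$$\mathcal H=(K-E)/\sqrt\Lambda .$$

Finally, $\rho_t=(\mu_t-V_t)_+$ is the normalized TF density in the trap $V_t$.

### 2.3 Two local estimates

For a function of $n$ particles in a region $Q$, let

$$\mathcal T_Q[\varphi]=\int_{Q^n}\Big(\tfrac12|\nabla\varphi|^2+\sum_{i<j}v_+^\alpha(x_{ij})\varphi^2\Big).$$

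Let $\mathcal E_Q$ be the same form with $v$ in place of $v_+$. No boundary condition is imposed.

**Lemma 1.** *Let $Q$ be $\mathbb R^3$ or a cube of side at least $\alpha$. For $h\ge\alpha$ and every $n$,*

$$\int_{Q^n}\#\{i<j:|x_{ij}|\le h\}\,\varphi^2\le C(v_0)\,h^3\alpha^{-1}\mathcal T_Q[\varphi].$$

*Proof.* We first show that $n\ge2$ particles in a cube of side $s\ge\alpha$ have $\mathcal T_Q[\varphi]\ge c\alpha n^2s^{-3}\|\varphi\|^2$. Let $k$ be the largest integer with $k^3\le n/2$.

If $s/k\ge\alpha/2$, divide the cube into $k^3$ equal cubes. They contain at least $n/4$ disjoint pairs, each within one small cube. By (3), each pair costs at least $c\alpha k^3/s^3$.

Otherwise, divide it into $\lceil2s/\alpha\rceil^3\le n/2$ equal cubes. By convexity, at least $cn^2\alpha^3/s^3$ pairs share a small cube, and each costs at least $v_0/\alpha^2$. This proves the first claim.

If $Q$ has side at most $4h$, the lemma follows directly. Otherwise, tile $Q$ by cubes of side between $h$ and $2h$. Every pair at distance at most $h$ lies in a $2\times2\times2$ block. These blocks form eight families of disjoint cubes, and we apply the first claim to each family. ∎

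Dyadic summation gives

$$\int\sum_{i<j}\tau^\alpha\varphi^2\le C_0\mathcal T_Q[\varphi],\qquad \int\sum_{|x_{ij}|>h}w^\alpha\varphi^2\le C(\alpha/h)^3\mathcal T_Q[\varphi]. \tag{8}$$

Thus $\mathcal E_Q\ge\frac12\mathcal T_Q$, and $\mathcal T_Q$ controls $\sum w^\alpha$.

**Lemma 2.** *Let $Q$ have side $s$, with $\alpha/s\to0$, and put $J(x,y)=\eta((x-y)/\alpha)$. Write a function on $Q^2$ as $\varphi=cJ+\varphi'$ with $\int\varphi'=0$. Then $c^2s^6\le2\|\varphi\|^2$, and*

$$\big|\|\varphi\|^2-c^2s^6\big|\le o(1)c^2s^6+Cs^2\mathcal T_Q[\varphi'], \tag{9}$$

$$\mathcal E_Q[\varphi]\ge(1-o(1))\,\sigma\alpha s^{-3}\|\varphi\|^2+\tfrac18\mathcal T_Q[\varphi']. \tag{10}$$

*Proof.* The first two statements follow from $\|J-1\|=o(s^3)$ and the Poincaré inequality. Also, $\mathcal E_Q[J]=(\sigma+o(1))\alpha s^3$.

The cross term $\mathcal E_Q(J,\varphi')$ is the average of $\int(\nabla_xJ\cdot\nabla_x\varphi'+v^\alpha J\varphi')$ and its counterpart in $y$. Points $y$ within $\delta s$ of $\partial Q$ contribute at most $C(\delta\alpha s^3\mathcal T_Q[\varphi'])^{1/2}$, by Cauchy–Schwarz.

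For the other $y$, the scattering equation leaves only a boundary integral in $x$, on which $|\partial_nJ|\le C\alpha(\delta s)^{-2}$. The trace and Poincaré inequalities bound this contribution by $C\delta^{-2}\alpha s\|\nabla\varphi'\|$.

Letting $\delta\to0$ slowly, the cross term is $o(1)(\alpha s^3\mathcal T_Q[\varphi'])^{1/2}$. Together with (9) and $\mathcal E_Q[\varphi']\ge\frac12\mathcal T_Q[\varphi']$, this proves (10). ∎

## 3 The ground-state energy for a large number of atoms

The following result is of the type proved in [7–10]. We prove it here because Sec. 4 also needs to know where the interaction energy is located.

**Theorem 1.** *Let $t\to t_*$ along the sequence (5), with $t_*$ small, and put $\rho=\rho_{t_*}$. Then*

$$\frac E{N\Lambda}\to e=\int\left(V_{t_*}\rho+\tfrac12\rho^2\right).$$

*For continuous $g$ with $|g|\le C(1+|x|^2)$, we have $N^{-1}\sum_ig(x_i)\to\int g\rho$ in $L^1(\psi^2)$.*

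*Proof. Upper bound.* Fix a normalized $\phi\in C_c^\infty$ and put $\eta_\xi=\min(1,\eta/\eta(\xi))$. Then $q(\eta_\xi)\to\sigma$ as $\xi\to\infty$. We use the trial state

$$\Psi_N=\prod_i\phi(x_i)\prod_{i<j}\eta_\xi(x_{ij}/\alpha).$$

The inequalities $1-\sum(1-\eta_\xi^2)\le\prod\eta_\xi^2\le1$ give $\|\Psi_k\|^2/\|\Psi_{k-1}\|^2=1+O(N\alpha^3)$ for $k\le N$. They also show that, for $k\le3$, the normalized $k$-particle marginal is $(1+O(N\alpha^3))\Psi_k^2$.

The three-body kinetic terms are $O(N^3\alpha^4)$ and the terms in $|\nabla\phi|^2$ are $O(N)$. Both are $o(N\Lambda)$, and so are the mixed terms, by Cauchy–Schwarz. Hence

$$\limsup\frac E{N\Lambda}\le\int V_{t_*}\phi^2+\frac{q(\eta_\xi)}{2\sigma}\int\phi^4 .$$

Now let $\xi\to\infty$ and $\phi^2\to\rho$. By (8), we also obtain $\mathcal T_{\mathbb R^3}[\psi]\le CN\Lambda$.

*Small cells.* Choose $\varepsilon\to0$ with $\varepsilon^{-2}$ an integer and $\varepsilon^{14}\asymp N^{1/3}\alpha$. Tile space by cells $Q$ of side $s=\varepsilon N^{-1/3}$ and centre $x_Q$. Group them into boxes $B$ of side $L=\varepsilon^{-1}N^{-1/3}$. Then $\alpha/s\asymp\varepsilon^{13}$ and $L^2\Lambda\asymp\varepsilon^{12}$.

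A random shift of the grid separates a pair with probability at most $3|x_{ij}|/s$. By (8) with $h=\sqrt{\alpha s}$, we can therefore fix the grid so that

$$\Big\langle\sum_{i,j\text{ in different cells}}w^\alpha(x_{ij})\Big\rangle=o(N\Lambda). \tag{11}$$

Call a cell containing exactly two particles a *pair cell*. With the other particles fixed outside it, write $\psi=c_QJ+\varphi_Q'$ as in Lemma 2. The symbol $\sum^{(2)}$ denotes summation over cells and over their two occupants, together with integration over the other particles.

Let $\mathcal R$ be $\sum^{(2)}\mathcal T_Q[\varphi_Q']$ plus the total $\mathcal T_Q$-energy of $\psi$ in cells that are not pair cells. Let $\mathcal P_g$ be the sum of $g(x_Q)$ over pair cells. Since $\sigma\alpha/s^3=\Lambda\varepsilon^{-3}$, equations (8), (10) and (11) give

$$\frac E{N\Lambda}\ge\Big\langle\frac1N\sum_iV_t(x_i)\Big\rangle+(1-o(1))\frac{\langle\mathcal P_1\rangle}{N\varepsilon^3}+\frac{\mathcal R}{8N\Lambda}-o(1). \tag{12}$$

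*Counting pair cells.* Let $n_B$ be the occupation of $B$. On $B$, define $\varrho=n_B/(NL^3)$ if $n_B\le\varepsilon^{-4}$, and $\varrho=0$ otherwise. Lemma 1 gives $\langle\sum n_B^2\rangle\le CN\varepsilon^{-3}$. Thus $\langle\int\varrho^2\rangle\le C$, and the discarded boxes contain $O(\varepsilon N)$ particles on average.

For $n\le\varepsilon^{-4}$ independent uniform points in $B$, the mean number of pair cells is $\binom n2\varepsilon^6(1-O(\varepsilon^2))$. In a normalized state $\varphi$ on $B^n$, the Poincaré inequality shows that this mean changes by at most

$$CnL\|\nabla\varphi\|\le Cn\left(\varepsilon^4+\varepsilon^{-4}L^2\|\nabla\varphi\|^2\right).$$

The total error is at most $C(\varepsilon^4N+\varepsilon^{-8}L^2N\Lambda)=O(\varepsilon^4N)$. For bounded, uniformly continuous $g\ge0$, it follows that

$$\frac{\langle\mathcal P_g\rangle}{N\varepsilon^3}\ge\frac12\Big\langle\int g\varrho^2\Big\rangle-o(1). \tag{13}$$

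*Conclusion.* Insert (13) and $V_t=\mu_t-\rho_t+(V_t-\mu_t)_+$ into (12). Since $\rho_t$ is bounded and Lipschitz, we may replace $N^{-1}\sum\rho_t(x_i)$ by $\int\rho\varrho$. Using $e=\mu_{t_*}-\frac12\int\rho^2$, we get

$$\frac E{N\Lambda}\ge e+\frac12\langle\|\varrho-\rho\|_2^2\rangle+\Big\langle\frac1N\sum_i(V_t-\mu_t)_+(x_i)\Big\rangle+\frac{\mathcal R}{8N\Lambda}-o(1).$$

By the upper bound, all three remainders tend to zero. The first proves the density statement for compactly supported $g$. The second extends it to quadratic growth. ∎

Equation (12) now forces asymptotic equality in (13) for $g=1$. Applying (13) to $\|g\|_\infty\pm g$ gives equality for every bounded, uniformly continuous $g$. With (9), we conclude that

$$\mathcal R=o(N\Lambda),\qquad {\sum}^{(2)}\sigma\alpha s^3c_Q^2\,g(x_Q)=N\Lambda\Big(\tfrac12\int g\rho^2+o(1)\Big). \tag{14}$$

## 4 Shape independence of the stiffness

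For a smooth vector field $X$, define the displaced wave function by

$$\psi_\lambda(x+\lambda X(x))=\psi(x)\det(1+\lambda DX)^{-1/2}. \tag{15}$$

Put $A=DX$, $\beta=\nabla\operatorname{tr}A$ and $\beta'=\nabla\operatorname{tr}A^2$. A change of variables shows that the coefficient of $\lambda^2$ in $\int(\frac12|\nabla\psi_\lambda|^2+\mathcal U\psi_\lambda^2)$ is

$$S=\int\Big\{\tfrac12\big|A^T\nabla\psi+\tfrac12\psi\beta\big|^2+\nabla\psi\cdot A^2\nabla\psi+\tfrac12\psi\,\beta\cdot A\nabla\psi+\tfrac14\psi\,\beta'\cdot\nabla\psi+\tfrac12\psi^2X\cdot(\nabla^2\mathcal U)X\Big\}. \tag{16}$$

The one-body choice $X_i=u(x_i)$ distorts the pair function $\eta$ and gives a shape-dependent energy. We first remove this distortion in the two-body problem.

**Lemma 3.** *For each $\delta>0$ there is a linear map from $3\times3$ matrices $M$ to odd fields $W_M\in C_c^\infty(\mathbb R^3\setminus0)$ with the following property. If $\eta$ is displaced by $Y(x)=Mx+W_M(x)$, the coefficient $S_2(M)$ of $\lambda^2$ in $q(\eta_\lambda)$ satisfies*

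$$S_2(M)\le\tfrac\sigma2\left[(\operatorname{tr}M)^2+\operatorname{tr}M^2\right]+\delta|M|^2 .$$

*Proof.* First let $W\in C_c^\infty(\mathbb R^3\setminus0)$ be arbitrary. Put $j_\lambda=\det(1+\lambda M)$ and $U_\lambda\varphi=j_\lambda^{1/2}\varphi_\lambda$. Then $k_\lambda=U_\lambda\eta-\eta$ belongs to $\mathcal D$. By (2), the forms $q_\lambda=q(U_\lambda\cdot,U_\lambda\cdot)$ have an expansion $q+\lambda q'+O(\lambda^2)$, with bounds relative to $q$.

By (4), $q_\lambda(\eta)=\sigma+q(k_\lambda)$ is minimal at $\lambda=0$. Hence $q(k_\lambda)=O(\lambda^2)$. Both $k_\lambda/\lambda$ and $U_\lambda^{-1}k_\lambda/\lambda$ are therefore bounded in $\mathcal D$. They converge weakly to their pointwise limit $-k$, where

$$k=Y\cdot\nabla\eta+\tfrac12\eta\operatorname{div}W=(Mx)\cdot\nabla\eta+\frac{\operatorname{div}(\eta^2W)}{2\eta}.$$

Since $q(\eta,\cdot)$ vanishes on $\mathcal D$, every $\varphi\in\mathcal D$ satisfies

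$$q(k_\lambda,\varphi)=(q_\lambda-q)(\eta,U_\lambda^{-1}\varphi)=\lambda q'(\eta,U_\lambda^{-1}\varphi)+O(\lambda^2)\,q(\varphi)^{1/2}.$$

The choice $\varphi=k$ gives $q'(\eta,k)=-q(k)$. The choice $\varphi=k_\lambda$ then gives $q(k_\lambda)/\lambda^2\to q(k)$. Expanding $q(\eta_\lambda)=j_\lambda^{-1}(\sigma+q(k_\lambda))$, we find

$$S_2=\tfrac\sigma2\left[(\operatorname{tr}M)^2+\operatorname{tr}M^2\right]+q(k).$$

It remains to make $q(k)$ small. The case $W=0$ shows that the even function $k^0=(Mx)\cdot\nabla\eta$ lies in $\mathcal D$. Approximate it by an even $k^1\in C_c^\infty(\mathbb R^3\setminus0)$.

We can arrange $\int\eta k^1=0$ by subtracting a radial bump on a shell $\xi<r<2\xi$. Its height is $O(\xi^{-3})$, so its norm in $\mathcal D$ is $O(\xi^{-5/2})$.

Since $\mathbb R^3\setminus0$ is connected and $\eta k^1$ has zero integral, the equation $\operatorname{div}(\eta^2W)=-2\eta k^1$ has a smooth solution with compact support in this set. Its odd part is also a solution, and $k=k^0-k^1$ is as small as we wish. We do this for the nine matrix units and extend linearly. ∎

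**Theorem 2.** *Let $t\to0$, $u\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ and $\delta>0$. There are smooth permutation-equivariant fields $X$ on $\mathbb R^{3N}$, with $|X_i-u(x_i)|\le C\alpha$, for which $\zeta=-X\cdot\nabla\psi-\frac12(\operatorname{div}X)\psi$ lies in the form domain of $K$ and*

$$\limsup\frac{(\zeta,(K-E)\zeta)}{N\Lambda}\le\frac12\int_D\big(\operatorname{div}(\rho_0u)\big)^2+\delta .$$

*Proof. The field.* Put $M=Du$ and $h=\alpha/\varepsilon$, and fix $W_M$ from Lemma 3. Let $\chi(x)=4(1+|x|^2)^{-2}$, whose derivatives are bounded by $C\chi$. Let $\vartheta$ be smooth, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. With $z_{ij}=(x_i+x_j)/2$, set

$$\theta_{ij}=\vartheta\Big(\sum_{k\ne i,j}\chi\Big(\frac{x_k-z_{ij}}h\Big)\Big),\qquad X_i=u(x_i)+\frac\alpha2\sum_{j\ne i}\theta_{ij}\,W_{M(z_{ij})}\Big(\frac{x_{ij}}\alpha\Big). \tag{17}$$

Fix a compact symmetric subset of $\mathbb R^3\setminus0$ containing the supports of all $W_M$. Call a pair *active* if $x_{ij}/\alpha$ lies in this set and the argument of $\vartheta$ is at most 1. Only active pairs contribute to (17).

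No third particle is closer than $h$ to the centre of an active pair. Active pairs are therefore disjoint, with centres at least $h/2$ apart. Their members are at distance at least $c\alpha$ from every other particle. It follows that $|X_i-u(x_i)|\le C\alpha$ and $|X_i-X_j|\le C|x_{ij}|$.

By (2), each pair contributes at most $Cw^\alpha\psi^2$ to the last term of (16), and the displaced energy is twice differentiable. Its first derivative vanishes because $\psi$ is the ground state. Since $(\psi_\lambda-\psi)/\lambda\to\zeta$ in $L^2$, lower semicontinuity gives $(\zeta,(K-E)\zeta)\le S$. By Theorem 1, the trap contributes $N\Lambda(\frac12\int\rho_0|u|^2+o(1))$ to $S$.

*Reduction to blocks.* For an active pair $P$, put $\chi_{Pk}=\chi((x_k-z_P)/h)$ if $k\notin P$, and $\chi_{Pk}=1$ otherwise. The definition of activity and the separation of the centres give

$$\sum_k\chi_{Pk}\le3,\qquad\sum_P\chi_{Pk}\le C. \tag{18}$$

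Consider the correction term of $P$ in (17). A derivative $\nabla_k$ falling on $\theta$ or $M$ gives at most $C\varepsilon\chi_{Pk}$. The terms of $\nabla_k\nabla_l$ in which at least one derivative falls on $\theta$ or $M$ give at most $C\varepsilon\chi_{Pk}/\alpha$, after summation over $l$.

Let $A^0$ be the following block-diagonal matrix. A particle outside all active pairs has the block $M(x_i)$. An active pair has, in centre and relative coordinates, the block

$$\operatorname{diag}\big(M(z),\ M(z)+\theta\,DW_{M(z)}(x_{ij}/\alpha)\big).$$

Define $\beta^0$ and $\beta'^0$ from $A^0$ by differentiating only the arguments $x_{ij}/\alpha$. The number of active pairs is at most $C\alpha^2\sum w^\alpha$. The preceding bounds, (18) and Schur's test therefore give

$$\|A^0\|\le C,\qquad\|A-A^0\|\le C\varepsilon,\qquad|\beta^0|^2+|\beta'^0|^2\le C\sum w^\alpha,$$

$$|\beta-\beta^0|^2+|\beta'-\beta'^0|^2\le CN+C\varepsilon^2\sum w^\alpha .$$

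For $\beta'$ we used $\partial\operatorname{tr}A^2=2\operatorname{tr}(A\,\partial A)$. Since $\mathcal T_{\mathbb R^3}[\psi]\le CN\Lambda$ and $\Lambda\to\infty$, we may use $A^0,\beta^0,\beta'^0$ in (16) with an error $o(N\Lambda)$.

*Reduction to isolated pairs.* Call a pair *regular* if it occupies a pair cell, $|x_{ij}|\le\alpha\varepsilon^{-1/2}$, and the argument of $\vartheta$ is below $\frac12$. Such a pair has $\theta_{ij}=1$ and meets no other active pair. We claim that

$$\int\Big(\sum_{i\text{ in no regular pair}}|\nabla_i\psi|^2+\sum_{(ij)\text{ not regular}}w^\alpha(x_{ij})\psi^2\Big)=o(N\Lambda). \tag{19}$$

Equations (11) and (14) dispose of pairs in different cells, of cells that are not pair cells, and of the parts $\varphi_Q'$. Only the parts $c_QJ$ remain. Separations above $\alpha\varepsilon^{-1/2}$ contribute $o(1)\sum^{(2)}\alpha s^3c_Q^2=o(N\Lambda)$.

For pairs that violate the condition on $\vartheta$, we integrate first over the relative coordinate and then use $c_Q^2s^6\le2\|\psi\|_{L^2(Q^2)}^2$. Their contribution is at most

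$$C\alpha{\sum}^{(2)}c_Q^2\int_Q\sum_{x_k\notin Q}\chi\Big(\frac{x_k-z}h\Big)dz\le C\alpha s^{-6}Nh^3\le CN\Lambda\Big(\frac h{\varepsilon s}\Big)^3 .$$

Since $h/(\varepsilon s)\asymp\varepsilon^{11}$, this proves (19). Apart from the trap term, only regular pairs contribute to $S$ at order $N\Lambda$.

*Evaluation.* The integrand belonging to a regular pair is a quadratic form bounded by $C(|\nabla_i\psi|^2+|\nabla_j\psi|^2+w^\alpha\psi^2)$. Replacing $M$ by $M(x_Q)$ changes it by $O(s)$ times this bound. By (14), we may replace $\psi$ by $c_QJ$. By the estimates just made, we may then extend the integral, with $\theta=1$, to all of $Q^2$.

Since $J$ depends only on the relative coordinate, the result is $c_Q^2\alpha s^3[S_2(M(x_Q))+o(1)]$. Equation (14) and Lemma 3, with its tolerance chosen small enough, yield

$$\limsup\frac S{N\Lambda}\le\frac12\int\rho_0|u|^2+\frac14\int\rho_0^2\left[(\operatorname{tr}M)^2+\operatorname{tr}M^2\right]+\delta .$$

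Finally, $\nabla^2\rho_0=-1$ in $D$ and $\rho_0=0$ on $\partial D$. Integration by parts gives

$$\int\rho_0|u|^2=\int_D\Big[(u\cdot\nabla\rho_0)^2+2\rho_0(u\cdot\nabla\rho_0)\operatorname{tr}M+\tfrac12\rho_0^2\big((\operatorname{tr}M)^2-\operatorname{tr}M^2\big)\Big].$$

Substitution completes the square and proves the theorem. ∎

## 5 Collective excitations at low energy

For $f=\sum a_kf_k$, put

$$F=\sum_if(x_i),\qquad Z_f=\Lambda^{1/4}N^{-1/2}\big(F-\langle F\rangle\big).$$

Let $\nu_f$ be the spectral measure of $\mathcal H$ in the vector $Z_f\psi$. This is the strength function of $F$. Write $m_p(f)=\int\omega^p\,d\nu_f$. The ground-state equation gives

$$(G\psi,(K-E)G\psi)=\tfrac12\langle|\nabla G|^2\rangle, \tag{20}$$

and the functions $G\psi$ with smooth compactly supported $G$ form a core. Theorem 1 shows that, as $t\to0$,

$$m_1(f)\to I_1=\tfrac12\int\rho_0|\nabla f|^2=\sum_k a_k^2\Omega_k^2 .$$

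We also set $I_3=\frac12\int_D(\operatorname{div}(\rho_0\nabla f))^2=\sum a_k^2\Omega_k^4$.

**Lemma 4.** *If $t\to0$ and $f^{(N)}\to f\ne0$ in the span of the modes, then $\liminf m_0(f^{(N)})\ge I_1^{3/2}/I_3^{1/2}$.*

*Proof.* Apply Theorem 2 with $u=\nabla f$ on $D$. Integration by parts gives $(G\psi,\zeta)=\frac12\langle X\cdot\nabla G\rangle$. Apply Cauchy–Schwarz and (20), and let $G\psi\to\zeta$ in the form norm. This yields

$$\|\zeta\|^4\le\tfrac12\langle|X|^2\rangle\,(\zeta,(K-E)\zeta)\le N^2\Lambda\,\big[I_1(I_3+\delta)+o(1)\big].$$

The same identity gives $(Z_{f^{(N)}}\psi,\zeta)=\Lambda^{1/4}N^{1/2}(I_1+o(1))$. Now use $m_0\ge(Z_{f^{(N)}}\psi,\zeta)^2/\|\zeta\|^2$ and let $\delta\to0$. ∎

In the isotropic harmonic trap, let $E_{0\ell}\le E_{1\ell}\le\cdots$ be the levels of $H$ with angular momentum $\ell$, counting each multiplet once. As in [4], we count only internal levels, for which the centre of mass is in its ground state.

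**Theorem 3.** *Along every sequence (5), for fixed $n$ and $\ell\ne1$,*

$$\limsup\,(E_{n\ell}-E_{00})\le(2n^2+2n\ell+3n+\ell)^{1/2}.$$

*For $\ell=1$ the bound is $\Omega_{n+1,1}$, because the centre-of-mass mode is omitted.*

*Proof.* Fix $\ell$ and $m$. Take the span of the modes with these quantum numbers up to the stated frequency $\Omega$, omitting the dipole mode. On this span $I_3\le\Omega^2I_1$. Lemma 4 and compactness give $m_0\ge c>0$ and $m_1/m_0\le\Omega+o(1)$, uniformly on its unit sphere.

The centre-of-mass version of (20) shows that the number of centre-of-mass quanta has expectation

$$\tfrac12\Big\langle\Big|N^{-1}\sum_i\nabla f(x_i)\Big|^2\Big\rangle\to\tfrac12\Big|\int\rho_0\nabla f\Big|^2=\tfrac12\Big|\int_Dxf\Big|^2=0 \tag{21}$$

in $Z_f\psi$. Projecting onto internal states thus changes $m_0$ by $o(1)$ and does not increase $m_1$. The min–max principle proves the theorem, with $\psi$ added to the trial space when $\ell=0$. ∎

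We now turn to the main result. Write $F_k$, $Z_k$ and $\nu_k$ for the quantities belonging to $f_k$.

**Theorem 4.** *Along every sequence (5) there are $\delta_N\to0$ and sets $\mathcal G_N\subset[-\delta_N,\delta_N]^d$, of relative volume tending to 1, such that the following statements hold for every choice $t_N\in\mathcal G_N$.*

*(a) The measure $\nu_k$ converges weakly to a point mass of weight $\Omega_k$ at $\Omega_k$. Moreover, $m_p(f_k)\to\Omega_k^{p+1}$ for $p=-1,0,1$.*

*(b) The variables $Z_1,\dots,Z_d$ converge in law to independent centred Gaussians with variances $\Omega_k$.*

*(c) For any nonnegative integers $n_k$, an eigenvalue of $\mathcal H$ converges to $\sum_kn_k\Omega_k$. If several choices of the $n_k$ give the same sum, at least that many eigenvalues, counted with multiplicity, converge to it.*

*Proof of (a).* Consider

$$\Delta_k=\int\frac{(\omega-\Omega_k)^2}\omega\,d\nu_k=m_1-2\Omega_km_0+\Omega_k^2m_{-1}.$$

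Along any sequence with $t\to0$, we have $m_1\to\Omega_k^2$ and $\liminf m_0\ge\Omega_k$. Hence

$$0\le\Delta_k\le\Omega_k^2\big(m_{-1}(f_k)-1\big)+o(1). \tag{22}$$

Since the sequence of $t$ was arbitrary, the error is uniform on $[-\delta,\delta]^d$ when we take first the limit (5) and then $\delta\to0$.

For fixed $N$, perturbation theory for a simple eigenvalue gives the exact identity

$$\partial_{t_k}\langle F_k\rangle=-2Nm_{-1}(f_k). \tag{23}$$

The corresponding TF identity is

$$\partial_{t_k}\int f_k\rho_t=-\int_{\{\rho_t>0\}}(f_k-\bar f_k)^2,$$

where $\bar f_k$ is the mean over $\{\rho_t>0\}$. Its right side tends to $-2$ as $t\to0$.

Integrate (23) over $-\delta\le t_k\le\delta$ and apply Theorem 1 at the two endpoints. Then integrate over the other coordinates, using bounded convergence. The average of $m_{-1}(f_k)$ over the cube therefore tends to 1 in the same iterated limit. By (22), the average of $\sum_k\Delta_k$ tends to zero.

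A diagonal choice of $\delta_N$ and Markov's inequality give sets $\mathcal G_N$ on which every $\Delta_k\to0$ uniformly. Together with $m_1\to\Omega_k^2$, this proves (a).

*Proof of (b).* Let $\mathcal Q(G,G')=\langle\nabla G\cdot\nabla G'\rangle/(2\sqrt\Lambda)$. By (20) and the spectral theorem,

$$\big|\mathcal Q(Z_k,G)-\Omega_k\langle Z_kG\rangle\big|\le\Delta_k^{1/2}\mathcal Q(G,G)^{1/2}. \tag{24}$$

By Theorem 1,

$$\Gamma_{kl}=\frac{\nabla Z_k\cdot\nabla Z_l}{2\sqrt\Lambda}=\frac1{2N}\sum_i\nabla f_k(x_i)\cdot\nabla f_l(x_i)\to\Omega_k^2\delta_{kl}\quad\text{in }L^1(\psi^2).$$

Take $G=g(Z)$ in (24), with $g\in C_c^\infty(\mathbb R^d)$. Then $\langle Z_kg(Z)\rangle-\Omega_k\langle\partial_kg(Z)\rangle\to0$.

The laws of $Z$ are tight by (a). Every limiting law $\pi$ satisfies $(\Omega_k\partial_k+y_k)\pi=0$ in distributions. Thus $\exp(\sum y_k^2/2\Omega_k)\,\pi$ is constant, which proves (b).

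*Proof of (c).* For $g$ as above and $G\psi$ in the core, the chain rule gives

$$\mathcal Q(g(Z),G)=\sum_k\mathcal Q\big(Z_k,\partial_kg(Z)\,G\big)-\sum_{k,l}\big\langle\Gamma_{kl}\,\partial_k\partial_lg(Z)\,G\big\rangle .$$

On the support of $g(Z)$, the monopole variable $Z_1$ is bounded. Hence $N^{-1}\sum|x_i|^2$ and all $\Gamma_{kl}$ are uniformly bounded there. On this support the convergence of $\Gamma_{kl}$ therefore holds in $L^2$. Also, the $\mathcal Q$-energy of $\partial_kg(Z)G$ is at most $C(\mathcal Q(G,G)+\langle G^2\rangle)$.

Using (24), we obtain

$$\big\|(1+\mathcal H)^{-1/2}\big[\mathcal H\,g(Z)\psi-(\mathcal Ag)(Z)\psi\big]\big\|\to0,\qquad\mathcal A=\sum_k\big(\Omega_ky_k\partial_k-\Omega_k^2\partial_k^2\big).$$

Products of Hermite polynomials are orthogonal eigenfunctions of $\mathcal A$ in $L^2(\pi)$, with eigenvalues $\sum n_k\Omega_k$. Suppose that $p$ of them have the eigenvalue $\Omega$. Multiply them by a cutoff at a large radius and apply (b). For any $\delta>0$ and large $N$, this gives a $p$-dimensional space of symmetric states $\Phi$ with

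$$\|(1+\mathcal H)^{-1/2}(\mathcal H-\Omega)\Phi\|\le\delta\|\Phi\|.$$

By the spectral theorem, $\mathcal H$ has at least $p$ eigenvalues with $|\omega-\Omega|\le\delta(1+\omega)^{1/2}$. ∎

For the breathing mode, no change in the shape of the trap is needed.

**Corollary.** *Let the frequency $\omega_{ho}$ of the isotropic harmonic trap vary over a fixed compact interval in $(0,\infty)$. Outside a set of frequencies whose measure tends to zero, the normalized strength function of $\sum|x_i|^2$ converges to a point mass at $\sqrt5\,\omega_{ho}$. For each fixed $n$, there is then an internal $\ell=0$ level with excitation energy $(n\sqrt5+o(1))\,\omega_{ho}$.*

*Proof.* In the oscillator units of each trap, (22) holds with $t=0$, uniformly in $\omega_{ho}$. Let $\mathcal M(\omega_{ho})=\langle\sum|x_i|^2\rangle$ in fixed units, and let $\mathcal M_{TF}\propto\omega_{ho}^{-4/5}$ be its TF value. Equation (23) and its TF counterpart give $m_{-1}(f_1)=\mathcal M'/\mathcal M_{TF}'$.

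Theorem 1 at the endpoints of the interval now shows that $\int(m_{-1}-1)\,\omega_{ho}^{-9/5}d\omega_{ho}\to0$. Hence $\Delta_1\to0$ in measure, and the proof of Theorem 4 applies with $d=1$. The states $g(Z_1)\psi$ have $\ell=0$ and are asymptotically internal, as in (21). ∎

Table 1 compares these limits with the breathing frequencies reported in [4].

**Table 1.** Breathing excitation energies in units of $\hbar\omega_{ho}$.

| $n$ | Reported in [4] | $n$ monopole quanta, $n\sqrt5$ | One quantum of the $n$-th HD mode |
|---|---|---|---|
| 1 | 2.236 | 2.236 | 2.236 |
| 2 | 4.468 | 4.472 | 3.742 |
| 3 | 6.702 | 6.708 | 5.196 |
| 4 | 8.936 | 8.944 | 6.633 |

For the potentials (2), Theorem 4 places both of the last two columns in the limiting spectrum. This suggests that the hyperradial levels of [4] are monopole overtones, so their difference from (1) need not signal an error in hydrodynamics. By Theorem 3, such overtones cannot be the consecutive $\ell=0$ levels. For example, $\limsup(E_{20}-E_{00})\le\sqrt{14}<2\sqrt5$.

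## 6 Summary and conclusion

We have derived the hydrodynamic excitations of a trapped Bose gas from the many-body Hamiltonian throughout the dilute TF regime. Stringari's frequencies bound the exact levels of every isotropic harmonic trap from above. For generic trap parameters, each mode exhausts its sum rules, has Gaussian zero-point fluctuations, and generates the levels of a harmonic oscillator. The shape-independent approximation therefore holds for individual excitation energies, even with a weak attractive tail. Since the sequences (5) are arbitrary, one may also let $N\to\infty$ first at a fixed small gas parameter, with errors that vanish with that parameter.

The results have three limitations.

- We do not exclude additional low levels, and we give no convergence rates. In these respects [13–16] give more within their narrower regimes.
- Theorem 4 and the corollary allow exceptional trap parameters. For the higher modes of the exactly isotropic harmonic trap, we prove the upper bounds of Theorem 3 but not convergence.
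- The core may be an arbitrarily steep power law but not a hard wall, and the attraction must be weak. The potential of [4] has a hard core of radius $r_c<a_s$, which with a purely attractive tail requires a two-body bound state. It lies outside (2), so Table 1 is an interpretation of those computations and not a theorem about them.

## References

1. D. S. Jin *et al.*, Phys. Rev. Lett. **77**, 420 (1996).
2. F. Dalfovo, S. Giorgini, L. P. Pitaevskii, S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).
3. S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
4. M. L. Lekala, B. Chakrabarti, T. K. Das, G. J. Rampho, S. A. Sofianos, R. M. Adam, S. K. Haldar, arXiv:1409.6647.
5. J. L. Bohn, B. D. Esry, C. H. Greene, Phys. Rev. A **58**, 584 (1998).
6. H. Lee, C. H. Greene, arXiv:2012.11784.
7. E. H. Lieb, J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
8. E. H. Lieb, R. Seiringer, J. P. Solovej, J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005), Ch. 6.
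9. J. O. Lee, arXiv:0803.0533.
10. J. Yin, arXiv:0808.4066.
11. OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint, github.com/openai/math (2026).
12. J. Chong, S. Shen, Z. Zhang, arXiv:2409.14812.
13. P. T. Nam, A. Triay, J. Math. Pures Appl. **176**, 18 (2023).
14. C. Brennecke, B. Schlein, S. Schraven, Ann. Henri Poincaré **23**, 1583 (2022).
15. C. Brennecke, M. Caporaletti, B. Schlein, arXiv:2104.13003.
16. M. Brooks, arXiv:2310.11347.
17. L. Reichmann, A. Triay, arXiv:2607.00859.
18. R. P. Feynman, Phys. Rev. **94**, 262 (1954).
19. L. Pitaevskii, S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).
20. C. Menotti, S. Stringari, Phys. Rev. A **66**, 043610 (2002).
21. J. Hofmann, W. Zwerger, arXiv:1609.06317.
22. T. Richthammer, Commun. Math. Phys. **274**, 81 (2007).
23. J. O. Lee, J. Yin, arXiv:0908.0109.
24. S. Ghirlanda, F. Guerra, J. Phys. A **31**, 9149 (1998).
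25. M. Ledoux, arXiv:1210.7587.
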